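\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\def\CC{\mathbb C}
\def\NN{\mathbb N}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\CO{\mathcal O}
\def\bs{\boldsymbol}
\def\eps{\varepsilon}
\let\phi=\varphi
\def\too{\longrightarrow}
\def\ord{\operatorname{ord}}
\def\dist{\operatorname{dist}}
\def\intt{\operatorname{int}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{ETh}[Theorem]{}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{On the Carath\'eodory topology in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32F45, 32A38, 32E30}

\begin{abstract}
We show (Theorem \ref{T1}) that the algebra of bounded holomorphic functions on
any domain in a separable complex Banach space is also the algebra of bounded
holomorphic functions on a Runge domain of holomorphy in $\CC^2$. Consequently
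(Theorem \ref{T2}), there is a $c$-hyperbolic domain in $\CC^2$ whose topology
is at no point given by the Carath\'eodory distance. This settles the dimension
left open by Jarnicki, Pflug, and Vigu\'e in 1991. We also show that inner
Carath\'eodory completeness does not imply Carath\'eodory completeness.
\end{abstract}

\maketitle

\section{Introduction. Statement of results.}

Let $E$ be the unit disc and let $G$ be a domain in $\CC^n$ or in a complex
Banach space. The bounded holomorphic functions on $G$ determine the following
objects (cf.~\cite{JP93}, Ch.~2):

$\bullet$ {\it M\"obius and Carath\'eodory pseudodistances:}
$$
c_G^\ast(x,y):=\sup\{|f(y)|: f\in\CO(G,E),\;f(x)=0\},\qquad
c_G:=\tanh^{-1}c_G^\ast,
$$

$\bullet$ {\it Carath\'eodory--Reiffen pseudometric:}
$$
\gamma_G(x;v):=\sup\{|f'(x)v|: f\in\CO(G,E),\;f(x)=0\},
$$

$\bullet$ {\it inner Carath\'eodory pseudodistance} $c_G^i(x,y)$: the infimum
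of the $\gamma_G$-lengths of piecewise $\mathcal C^1$ curves from $x$ to $y$.

The domain is {\it $c$-hyperbolic} if $c_G$ is a distance, and
{\it $\gamma$-hyperbolic} if $\gamma_G(x;v)>0$ for all $x\in G$ and $v\neq0$.
It is {\it $c$-complete} (resp.~{\it $c^i$-complete}) if $c_G$ (resp.~$c_G^i$)
is a distance and each of its Cauchy sequences converges in the usual topology
of $G$.

\medskip

Does $c_G$ define the topology of a $c$-hyperbolic domain $G\subset\CC^n$? It
does if $G$ is bounded, and it does if $n=1$. Counterexamples were found by
Vigu\'e \cite{Vig84} among complex spaces and by Hayashi \cite{Hay87} among
Riemann surfaces. Jarnicki, Pflug, and Vigu\'e \cite{JPV91} then constructed
such domains in $\CC^n$ for all $n\geq3$. The case $n=2$ was left open; see
\cite{JP93} and \cite{JP13}, Ch.~2. Further sufficient conditions for the
equality of the two topologies were recently given in \cite{Dol26}.

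We obtain the answer for $n=2$ from the following realization theorem, which is
our main result.

\begin{Theorem}\label{T1}
Let $X$ be a domain in a separable complex Banach space $Y$. Then there are a
Runge domain of holomorphy $G\subset\CC^2$ and a holomorphic mapping
$\Phi:G\too X$ with dense range such that
$$
H^\infty(X)\ni h\longmapsto h\circ\Phi\in H^\infty(G)
$$
is an isometric isomorphism. If $5\leq\dim Y\leq\infty$, then $\Phi$ can be
taken to be an injective immersion.
\end{Theorem}

In particular, $H^\infty(G)$ does not determine the dimension of a
$c$-hyperbolic domain of holomorphy $G$. The closest earlier statement known to
us is Sibony's example \cite{Sib75} of a domain of holomorphy
$G\subsetneq E^2$ with $H^\infty(G)=H^\infty(E^2)|_G$, where the two dimensions
are equal.

\begin{Theorem}\label{T2}
{\rm (a)} There is a $c$-hyperbolic and $\gamma$-hyperbolic Runge domain of
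holomorphy $G\subset\CC^2$ in which no $c_G$-ball of positive radius is
relatively compact. Thus the Carath\'eodory topology differs from the Euclidean
one at every point of $G$.

{\rm (b)} There is a domain as in {\rm (a)} such that the completion of
$(G,c_G)$ contains an isometric copy of every separable metric space.

{\rm (c)} There is a domain as in {\rm (a)} which is $c^i$-complete.
\end{Theorem}

A domain as in (a) is never $c$-complete. Hence (c) also gives a negative answer
to the question whether $c^i$-completeness implies $c$-completeness
(cf.~\cite{JP13}, Ch.~14; for bounded pseudoconvex Reinhardt domains the answer
is positive by \cite{Zwo01}). Example \ref{plane} shows that this implication
fails already in the plane.

\medskip

Our tool is the Schwarz lemma with multiplicities, which we state in the
language of the paper \cite{JJP03} of Jarnicki, Jarnicki, and Pflug.
There the pole of an invariant function is replaced by a system of weights,
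which is transported by holomorphic mappings. For $\bs p:G\too\ZZ_+$ the
{\it generalized M\"obius function} is
$$
m_G(\bs p,x):=\sup\{|f(x)|: f\in\CO(G,E),\;\ord_af\geq\bs p(a)
\text{ for all }a\in G\}.
$$
We take as the weight the order of contact of two curves. This function then
bounds the Carath\'eodory distance between corresponding points of the curves,
however far apart they lie in $\CC^2$ (see \ref{contact}). So a curve can be
traded for a remote twin, next to which there is room for a short cut between
two prescribed points.

That many common points force two sheets together is an old idea. It goes back
to Myrberg's two-sheeted disc and underlies \cite{Vig84}, \cite{Hay87}, and
\cite{JPV91}. The difficulty in $\CC^2$ is that different sheets tend to cross.
We avoid harmful crossings by concentrating the whole weight at one point,
outside the part of the domain which has already been built. The surrounding
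approximation scheme is of the usual kind, as in the construction of dense discs
in \cite{Win05}.

The auxiliary facts are collected in \S\;2 and Theorem \ref{T1} is proved in
\S\;3. Parts (a) and (b) of Theorem \ref{T2} are derived in \S\;4, and part (c)
in \S\;5.

\section{Basic properties of $m_G$ and of polynomially convex sets.}

\begin{ETh}\label{contact}
Let $\Sigma\subset\CC$ be a Jordan domain, let $U\subset\CC^2$ be open, and let
$\sigma_0,\sigma_1\in\CO(\Sigma,U)$ satisfy
$\ord_a(\sigma_0-\sigma_1)\geq\bs p(a)$, $a\in\Sigma$. Then for every
$g\in\CO(U,E)$ and $z\in\Sigma$,
$$
|g(\sigma_0(z))-g(\sigma_1(z))|\leq2m_\Sigma(\bs p,z)
=2\prod_{a\in\Sigma}[c_\Sigma^\ast(a,z)]^{\bs p(a)}.
$$
\end{ETh}

\begin{proof}
The function $(g\circ\sigma_0-g\circ\sigma_1)/2$ is a competitor in the
definition of $m_\Sigma(\bs p,\cdot)$. The product formula is that for the disc
(\cite{JJP03}, \S\;2), transferred by a Riemann mapping.
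\end{proof}

The coordinates in $\CC^2$ are $(z,w)$. We write $\|\cdot\|_K$ for the supremum
norm on $K$ and put $K^0:=\{z\in\CC:(z,0)\in K\}$. By a {\it polyhedron} we mean
a compact set $\{\max_j|P_j|\leq1\}$, where $P_1,\dots,P_s$ are nonconstant
polynomials. We use the theorems of Mergelyan and Oka--Weil, and the following
classical facts (cf.~\cite{Hor90}):

$\bullet$ a polynomially convex compact set has a basis of neighborhoods
consisting of polyhedra;

$\bullet$ the components of the interior of a polyhedron are Runge domains of
holomorphy, and so is the union of an increasing sequence of such domains;

$\bullet$ if $\Omega\subset\CC^2$ is open and pseudoconvex, then the restriction
$\CO(\Omega)\too\CO(\Omega^0)$ is onto.

The next three statements are standard. We prove them in the form needed below.

\begin{ETh}\label{ext}
Let $K\subset\CC^2$ be a polynomially convex compact set with
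$K^0\neq\varnothing$, and let $W\subset\CC$ be a bounded open neighborhood of
$K^0$. There is a $C>0$ such that every polynomial $u(z)$ has a polynomial
extension $U(z,w)$ with $U(\cdot,0)=u$ and $\|U\|_K\leq C\|u\|_W$.
\end{ETh}

\begin{proof}
Let $\Omega\supset K$ be the interior of a polyhedron with $\Omega^0\subset W$.
By the open mapping theorem there is a $C_0$, independent of $u$, such that
$u|_{\Omega^0}$ extends to a $v\in\CO(\Omega)$ with $\|v\|_K\leq C_0\|u\|_W$.
The function $(v-u)/w$ is holomorphic on $\Omega$. Approximate it on $K$ by a
polynomial $Q$ and put $U:=u+wQ$, $C:=C_0+1$.
\end{proof}

\begin{ETh}\label{hull}
Let $K\subset\CC^2$ be a polynomially convex compact set and let $q(z)$ be a
polynomial whose graph meets $K$. Let $T\subset\CC$ be a compact set with
connected complement which contains $\{z:(z,q(z))\in K\}$. Then
$K\cup\{(z,q(z)):z\in T\}$ is polynomially convex.
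\end{ETh}

\begin{proof}
After a shear we may assume that $q=0$. Let
$x_0=(z_0,w_0)\notin K\cup(T\times\{0\})$.

If $w_0\neq0$, take a polynomial $Q$ with $Q(x_0)=1>\|Q\|_K$. For large $\nu$
the polynomial $wQ^\nu$ separates $x_0$ from $K\cup(T\times\{0\})$.

If $w_0=0$, then $z_0\notin T$. Take a polynomial $u$ with $u(z_0)=1$ and
$|u|\leq1/2$ on a neighborhood $W$ of $T$. For large $\nu$ the extension of
$u^\nu$ given by \ref{ext} separates $x_0$ from $K\cup(T\times\{0\})$.
\end{proof}

\begin{ETh}\label{generic}
Let $F:\CC^2\too\CC^N$, $N\geq5$, and $\kappa:\CC^2\too\CC^s$ be polynomial
mappings. For almost every linear $A:\CC^s\too\CC^N$ the mapping
$F_A:=F+A\circ\kappa$ satisfies
$$
\kappa(x)\neq\kappa(y)\Longrightarrow F_A(x)\neq F_A(y),\qquad
\kappa'(x)v\neq0\Longrightarrow F_A'(x)v\neq0.
$$
\end{ETh}

\begin{proof}
The triples $(x,y,A)$ which violate the first implication form a complex
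manifold of dimension $4+Ns-N<Ns$. Its projection to the space of all $A$ has
therefore measure zero. The same count applies to the triples $(x,v,A)$.
\end{proof}

\section{Proof of Theorem 1.1.}

An {\it affine disc in $X$} is a complex affine mapping $\psi:\CC\too Y$,
possibly constant, with $\psi(\overline E)\subset X$. A pair $(K,F)$ is
{\it admissible} if $K\subset\CC^2$ is a polynomially convex compact set,
$F:\CC^2\too Y$ is a polynomial mapping, and $F(K)\subset X$. All mappings to be
approximated take values in finite dimensional subspaces of $Y$, so scalar
approximation theorems can be applied to their components.

\medskip

{\bf Step 1.} {\it Let $(K,F)$ be admissible, $K^0\neq\varnothing$,
$K\subset\{|z|\leq R\}$, and put $a:=R+3$. Let $\psi$ be an affine disc in $X$
and let $\eps>0$. Then there are a polynomial mapping $\widetilde F$ and a
Jordan domain $\Sigma\supset K^0\cup(a+\overline E)$ such that
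$$
\|\widetilde F-F\|_K<\eps,\qquad
\widetilde F(\overline\Sigma\times\{0\})\subset X,\qquad
\|\widetilde F(a+\cdot\,,0)-\psi\|_{\overline E}<\eps.
$$}

\begin{proof}
The set $K^0$ has connected complement. Hence it has a neighborhood $W$ which
is a finite union of smoothly bounded Jordan domains with disjoint closures,
such that $\overline W\subset\{|z|<R+1\}$ and
$F(\overline W\times\{0\})\subset X$. Join each component of $\overline W$ to
the disc $a+\overline E$ by a smooth arc. Choose these arcs pairwise disjoint
and meeting $\overline W\cup(a+\overline E)$ only at their ends. The union $T$
of $\overline W$, the disc, and the arcs is a connected compact set with
connected complement.

Define a continuous $\phi_0:T\too X$ as $F(z,0)$ on $\overline W$, as
$\psi(z-a)$ on $a+\overline E$, and as a polygonal path in $X$ on each arc. By
Mergelyan's theorem there are polynomial mappings $\phi_\nu\too\phi_0$,
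uniformly on $T$, with values in a fixed finite dimensional subspace. By
\ref{ext}, $\phi_\nu-F(\cdot,0)$ has polynomial extensions $U_\nu$ with
$\|U_\nu\|_K\too0$. Put $\widetilde F:=F+U_\nu$ with $\nu$ large. Then both
estimates hold and $\widetilde F(T\times\{0\})\subset X$. Finally, let $\Sigma$
be a sufficiently small Jordan neighborhood of $T$.
\end{proof}

{\bf Step 2.} {\it Let $(K,F)$ be admissible, let $\psi$ be an affine disc in
$X$, and let $\eps>0$. Let $x,y\in K$, $x\neq y$, and $\mu\in(0,1)$ be such that
\begin{equation}
F(x)+\frac\lambda\mu\big(F(y)-F(x)\big)\in X,\quad\lambda\in\overline E.\tag{*}
\end{equation}
Then there are an admissible pair $(L,\widehat F)$ with $K\subset L$ and an
affine mapping $\tau:\CC\too\CC^2$ with the following properties, where $L_x$
is the component of $L$ containing $x$:
\begin{itemize}
\item[\rm (A)] $\|\widehat F-F\|_K<\eps$;
\item[\rm (B)] $\tau(\overline E)\subset L_x$ and
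$\|\widehat F\circ\tau-\psi\|_{\overline E}<\eps$;
\item[\rm (C)] $y\in L_x$, and $|g(x)-g(y)|\leq2\mu+\eps$ for every function $g$
which is holomorphic and of modulus $<1$ in a neighborhood of $L_x$.
\end{itemize}}

\begin{proof}
Choose affine coordinates in which $x=(0,0)$ and $y=(\mu,0)$, and an $R\geq1$
with $K\subset\{|z|\leq R\}$. Apply Step 1 with an error smaller than $\eps/2$,
and put $\phi:=\widetilde F(\cdot,0)$. If the error is small enough, then
$\widetilde F(K)\subset X$ and, by (*),
$$
\omega(\lambda):=\phi(0)+\frac\lambda\mu\big(\phi(\mu)-\phi(0)\big)
$$
is an affine disc in $X$.

\smallskip
{\it The set $L$.} Note that $0,\mu\in K^0\subset\Sigma$. Fix an $n\in\NN$ with
\begin{equation}
[c_\Sigma^\ast(a,0)]^n<\eps/4,\qquad[c_\Sigma^\ast(a,\mu)]^n<\eps/4.\tag{**}
\end{equation}
For $t>0$ put
$$
q_0:=0,\qquad q_1(z):=t(z-a)^n,\qquad q_2(z):=q_1(z)+z(z-\mu),
$$
and $\sigma_j(z):=(z,q_j(z))$, $j=0,1,2$. Fix $t$ so large that
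$$
|q_1(z)|>|z(z-\mu)|+\|w\|_K,\quad|z|\leq R.
$$
Then the graphs of $q_1$ and $q_2$ miss $K$, and $q_2$ has no zero in
$\overline E$. Define
$$
L:=K\cup\sigma_0(\overline\Sigma)\cup\sigma_1(\overline\Sigma)
\cup\sigma_2(\overline E).
$$
We add the three curves one at a time and use \ref{hull}. The first addition
preserves polynomial convexity because $K^0\subset\Sigma$. The graph of $q_1$
meets $K\cup\sigma_0(\overline\Sigma)$ only over $a\in\Sigma$. The graph of
$q_2$ meets $K\cup\sigma_0(\overline\Sigma)\cup\sigma_1(\overline\Sigma)$ over a
finite set $S$, and we apply \ref{hull} with $T:=\overline E\cup S$. Thus $L$ is
polynomially convex. Moreover,
$$
\sigma_0(0)=x,\quad\sigma_0(\mu)=y,\quad\sigma_0(a)=\sigma_1(a),\quad
\sigma_1(0)=\sigma_2(0),\quad\sigma_1(\mu)=\sigma_2(\mu),
$$
so all three curves lie in $L_x$.

\smallskip
{\it Property {\rm (C)}.} The curves $\sigma_0$ and $\sigma_1$ have contact of
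order $n$ at $a$. By \ref{contact} and (**),
$$
|g(x)-g(\sigma_2(0))|\leq\eps/2,\qquad|g(y)-g(\sigma_2(\mu))|\leq\eps/2.
$$
These bounds do not involve $t$. The Schwarz lemma for
$g\circ\sigma_2\in\CO(E,E)$ gives
$|g(\sigma_2(0))-g(\sigma_2(\mu))|\leq2\mu$, and (C) follows.

\smallskip
{\it The mapping $\widehat F$.} Since $\omega=\phi$ at $0$ and $\mu$, the
quotient $(\omega-\phi)/(z(z-\mu)q_2)$ is holomorphic near $\overline E$.
Approximate it on $\overline E$ by a polynomial mapping $u(z)$ and put
$$
H(z,w):=\phi(z)+w\big(w-q_1(z)\big)u(z).
$$
Then $H\circ\sigma_0=H\circ\sigma_1=\phi$, while
$H\circ\sigma_2=\phi+z(z-\mu)q_2u$ is close to $\omega$ on $\overline E$. Fix
$u$ so that $H(\sigma_2(\overline E))\subset X$. Now $H$ maps all three curves
into $X$.

The difference $\widetilde F-H$ vanishes on $\{w=0\}$, so $\widetilde F-H=wH_1$
with a polynomial mapping $H_1$. The quotient $H_1/((w-q_1)(w-q_2))$ is
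holomorphic near $K$. By the Oka--Weil theorem we approximate it on $K$ by a
polynomial mapping $Q$, and we put
$$
\widehat F:=H+w(w-q_1)(w-q_2)Q.
$$
Whatever $Q$ is, $\widehat F=H$ on the three curves. On $K$ the mapping
$\widehat F$ is as close to $\widetilde F$ as we wish. Hence, for a suitable
$Q$, the pair $(L,\widehat F)$ is admissible and (A) holds. Property (B) holds
with $\tau(\lambda):=(a+\lambda,0)$.
\end{proof}

{\bf Step 3.} {\it There are a Runge domain of holomorphy $G\subset\CC^2$ and a
holomorphic mapping $\Phi:G\too X$ such that:
\begin{itemize}
\item[\rm (D)] every affine disc in $X$ is the uniform limit on $\overline E$ of
mappings $\Phi\circ\tau$, where $\tau:\overline E\too G$ is affine;
\item[\rm (L)] if a ball $B(b,3r)$ is contained in $X$ and
$\Phi(x),\Phi(y)\in B(b,r)$, then
$$
|g(x)-g(y)|\leq\|\Phi(x)-\Phi(y)\|/r,\quad g\in\CO(G,E).
$$
\end{itemize}
If $\dim Y\geq5$, then $\Phi$ can be taken to be an injective immersion.}

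\begin{proof}
Since $Y$ is separable, there is a sequence $(\psi_k)$ of affine discs in $X$
such that every affine disc in $X$ is the limit of a subsequence. Call a triple
$(x,y,\mu)$ {\it rational} if $x,y\in(\QQ+i\QQ)^2$, $x\neq y$, and
$\mu\in\QQ\cap(0,1)$. Let $(x_k,y_k,\mu_k)$ be a sequence in which every
rational triple occurs infinitely often.

We construct admissible pairs $(K_k,F_k)$, where $K_k$ is a polyhedron. Let
$G_k$ denote the component of $\intt K_k$ containing $0$. Start with
$K_1:=2\overline E{}^2$, a constant mapping $F_1$, and $\eps_0:=1$. Given
$(K_k,F_k)$, choose
$$
0<\eps_k\leq\eps_{k-1}/2\quad\text{with}\quad
2\eps_k<\dist(F_k(K_k),Y\setminus X).
$$
If $x_k,y_k\in G_k$ and the triple $(x_k,y_k,\mu_k)$ satisfies (*) for $F_k$,
apply Step 2 to $K_k$, $F_k$, $\psi_k$, $\eps_k$, and this triple. Otherwise use
instead $x:=0$, $\mu:=1/2$, and a point $y\in G_k\setminus\{0\}$ so close to $0$
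that (*) holds. We obtain $(L_k,\widehat F_k)$ and $\tau_k$.

Take a polyhedron $K_{k+1}$ with $L_k\subset\intt K_{k+1}$ and
$\widehat F_k(K_{k+1})\subset X$. Let $F_{k+1}$ be $\widehat F_k$, or any
polynomial mapping so close to it on $K_{k+1}$ that $F_{k+1}(K_{k+1})\subset X$
and (A), (B) remain true. The component $L_x$ of $L_k$ contains
$\overline G_k$, and therefore it is contained in $G_{k+1}$.

The union $G:=\bigcup_kG_k$ is a Runge domain of holomorphy. By (A), the
sequence $(F_k)$ converges uniformly on each $K_j$ to a mapping $\Phi$ with
$$
\|\Phi-F_k\|_{K_k}\leq2\eps_k.
$$
Hence $\Phi$ is holomorphic on $G$ and $\Phi(G)\subset X$. By (B),
$\|\Phi\circ\tau_k-\psi_k\|_{\overline E}\leq2\eps_k$, which gives (D).

To prove (L), we may assume by continuity that $x\neq y$ have coordinates in
$\QQ+i\QQ$. Take a rational $\mu$ with $\|\Phi(x)-\Phi(y)\|/(2r)<\mu<1$. Then
(*) holds for $\Phi$, and hence for all $F_k$ with $k$ large. The triple
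$(x,y,\mu)$ is thus treated at infinitely many stages, and (C) yields
$|g(x)-g(y)|\leq2\mu$. It remains to let $\mu$ decrease to
$\|\Phi(x)-\Phi(y)\|/(2r)$.

Finally, let $\dim Y\geq5$. Apply \ref{generic} with $\kappa=\mathrm{id}$ in a
finite dimensional subspace of dimension at least $5$ which contains the range
of $\widehat F_k$. This shows that $F_{k+1}$ can be chosen to be an injective
immersion of $\CC^2$. For $k\geq2$ take $\eps_k$ so small that every holomorphic
mapping which is $2\eps_k$-close to $F_k$ on $\intt K_k$

$\bullet$ separates all $x,y\in K_{k-1}$ with $\|x-y\|\geq1/k$,

$\bullet$ has injective differential at all points of $K_{k-1}$.

\noindent This is possible by compactness and the Cauchy estimates. Then $\Phi$
is an injective immersion.
\end{proof}

{\bf Step 4.} {\it The pair $(G,\Phi)$ satisfies the conclusion of Theorem
\ref{T1}.}

\begin{proof}
Applying (D) to constant discs we see that $\Phi(G)$ is dense in $X$. Hence
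$h\longmapsto h\circ\Phi$ is an isometric homomorphism.

Let $g\in\CO(G,E)$. By (L), the formula $h(\Phi(x)):=g(x)$ defines a function on
$\Phi(G)$ which is Lipschitz near every point of $X$. It extends to a continuous
function $h:X\too\overline E$. If $\psi$ is an affine disc in $X$, then by (D)
the function $h\circ\psi$ is a pointwise limit of functions
$h\circ\Phi\circ\tau=g\circ\tau\in\CO(E,E)$. So it is holomorphic on $E$. Being
continuous and holomorphic along complex lines, $h$ belongs to $H^\infty(X)$,
and $g=h\circ\Phi$.
\end{proof}

\section{Carath\'eodory topology and hyperbolicity.}

Theorem \ref{T1} gives $\CO(G,E)=\{h\circ\Phi:h\in\CO(X,E)\}$. Hence we have:

\begin{ETh}\label{pull}
$c_G(x,y)=c_X(\Phi(x),\Phi(y))$ and
$\gamma_G(x;v)=\gamma_X(\Phi(x);\Phi'(x)v)$.
\end{ETh}

In the same way the minimal family $d^{\min}$ of \cite{JJP03} is carried over
from $X$ to $G$. For instance,
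$m_G(\chi_A,x)=m_X(\chi_{\Phi(A)},\Phi(x))$ for every set $A\subset G$.

From now on $X$ is the unit ball of $Y$. Testing with linear functionals gives
\begin{equation}
\|b-b'\|\leq2c_X^\ast(b,b'),\qquad\|v\|\leq\gamma_X(b;v).\tag{\dag}
\end{equation}
By \ref{pull}, the domain $G$ is then $c$-hyperbolic if and only if $\Phi$ is
injective, and it is $\gamma$-hyperbolic if and only if $\Phi$ is an immersion.

\begin{proof}[Proof of Theorem \ref{T2}{\rm (a), (b)}]
(a) Let $\dim Y\geq5$ and let $\Phi$ be an injective immersion. A $c_G$-ball has
the form $\Phi^{-1}(B)$, where $B$ is a $c_X$-ball. The set $B$ is nonempty and
open in $Y$, because $c_X$ is continuous. Suppose that $\Phi^{-1}(B)$ lies in a
compact set $K\subset G$. Then the compact set $\Phi(K)$ contains the dense
subset $B\cap\Phi(G)$ of $B$, and so it contains $B$. This is impossible, since
the Hausdorff dimension of $\Phi(K)$ is at most $4$.

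(b) Take $Y:=\mathcal C([0,1],\CC)$. Then
$$
c_X^\ast(b,b')=\Big\|\frac{b'-b}{1-\overline bb'}\Big\|.
$$
Indeed, point evaluations give `$\geq$'. The automorphism
$f\longmapsto(f-b)/(1-\overline bf)$ of $X$ and the Schwarz lemma give `$\leq$'.
Consequently, $c_X(\tanh u,\tanh v)=\|u-v\|$ for real valued $u,v\in Y$. By
\ref{pull}, $(G,c_G)$ is isometric to a dense subset of $(X,c_X)$, so its
completion contains $\mathcal C([0,1],\RR)$. By the Banach--Mazur theorem the
latter space contains every separable metric space isometrically.
\end{proof}

Examples which distinguish various notions of Carath\'eodory hyperbolicity go
back to Vigu\'e \cite{Vig96}. Our construction provides them in $\CC^2$.

\begin{Proposition}
For Runge domains of holomorphy in $\CC^2$, neither of $c$-hyperbolicity and
$\gamma$-hyperbolicity implies the other.
\end{Proposition}

\begin{proof}
Let $Y:=\CC^5$ and consider the two cases
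\begin{align*}
\ell(F)&:=\tfrac12\big(F(1,0)-F(-1,0)\big),&\kappa(z,w)&:=(z^2,z^3-z,w),\\
\ell(F)&:=\tfrac{\partial F}{\partial z}(0,0),&\kappa(z,w)&:=(z^2,z^3,w).
\end{align*}
In both of them $\ell(\kappa)=0$ and $\|\ell(F)\|\leq\|F\|_{K_1}$. Moreover,
$\ell(P)=1$, where $P$ is the first of the original coordinate functions.

We can keep $\ell(F_k)=0$ throughout \S\;3. Indeed, suppose that $\ell(F)=0$ and
$K\supset K_1$. In Step 1 the index $\nu$ is chosen after $T$ and before
$\Sigma$, so we may replace $\widetilde F$ by
$\widetilde F-P\ell(\widetilde F)$. In Step 2 the mapping $Q$ is chosen after
$L$ and $H$, so we may replace $\widehat F$ by $\widehat F-P\ell(\widehat F)$.
In Step 3 we perturb by $A\circ\kappa$, using \ref{generic}. In the limit
$\ell(\Phi)=0$.

In the first case $\kappa$ is an immersion. Imposing only the second of the two
conditions on $\eps_k$ at the end of Step 3, we get an immersion $\Phi$ with
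$\Phi(1,0)=\Phi(-1,0)$. In the second case $\kappa$ is injective. Imposing only
the first condition, we get an injective $\Phi$ which is not an immersion at
$0$.
\end{proof}

{\it We do not know whether the domain in Theorem \ref{T2}{\rm (a)} can be
chosen contractible.}

\section{Completeness.}

We make $\Phi$ stretch every divergent curve by adding many small, mutually
orthogonal oscillations. This device is familiar from constructions of complete
bounded immersions.

\begin{proof}[Proof of Theorem \ref{T2}{\rm (c)}]
Let $Y:=\ell^2$. We modify the choice of $F_{k+1}$ in Step 3. Write
$K_{k+1}=\{\rho\leq1\}$ with $\rho:=\max\{|P_1|,\dots,|P_s|\}$, and put
$\theta:=\max_{K_k}\rho<1$. For $M\in\NN$ choose integers $n_1<\dots<n_M$ such
that the numbers $\alpha_l:=(1/4)^{1/n_l}$ and $\beta_l:=(3/4)^{1/n_l}$ satisfy
$$
\theta<\alpha_1<\beta_1<\alpha_2<\dots<\alpha_M<\beta_M<1.
$$
Choose orthonormal vectors $e_{j,l}$ which are orthogonal to the range of
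$\widehat F_k$, and put
$$
F_k^\sharp:=\widehat F_k+\frac4M\sum_{l=1}^M\sum_{j=1}^sP_j^{n_l}e_{j,l}.
$$
On $K_{k+1}$ the added term has norm at most $4\sqrt{s/M}$. Hence, for large
$M$, the mapping $F_k^\sharp$ is one of the perturbations allowed in Step 3.
Take the injective immersion $F_{k+1}$ so close to $F_k^\sharp$, and then
$\eps_{k+1}$ so small, that $\|\Phi-F_k^\sharp\|_{K_{k+1}}\leq1/(2M)$.

Consider a curve in $\overline G_{k+1}$ which runs from $\partial G_k$ to
$\partial G_{k+1}$. Along it $\rho$ passes from a value $\leq\theta$ to the
value $1$. Let $\xi_l$ and $\eta_l$ be its first points with $\rho=\alpha_l$ and
$\rho=\beta_l$, respectively. Then $\max_j|P_j|^{n_l}$ equals $1/4$ at $\xi_l$
and $3/4$ at $\eta_l$. By orthogonality,
$$
\|\Phi(\eta_l)-\Phi(\xi_l)\|\geq\frac4M\cdot\frac12-\frac1M=\frac1M,
\quad l=1,\dots,M.
$$
By \ref{pull} and (\dag), the curve has $\gamma_G$-length at least $1$. It
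follows that $c_G^i(0,x)\geq k-1$ for $x\in G\setminus G_k$. Thus $c_G^i$ is a
continuous distance whose bounded sets are relatively compact, and $G$ is
$c^i$-complete. The proof of (a) applies to this $G$ without change.
\end{proof}

In the plane the Carath\'eodory topology causes no trouble, but the two notions
of completeness still differ. The following example is independent of Theorem
\ref{T1}. It is a variant of the classical Swiss cheese construction.

\begin{Example}\label{plane}
For $k\in\NN$ put $s_k:=8^{-k}$, $N_k:=\lceil\exp2^k\rceil$,
$r_k:=2^{-k}s_kN_k^{-2}$, and
$$
\Lambda_k:=\{a\in(s_k/N_k)(\ZZ+i\ZZ):s_k\leq|a|\leq4s_k\}.
$$
Note that $\#\Lambda_k\leq81N_k^2$ and that the discs $a+r_k\overline E$,
$a\in\Lambda_k$, $k\in\NN$, are pairwise disjoint. Remove all these discs and
the origin from $E$. The resulting domain $G$ is $c^i$-complete but not
$c$-complete.

\medskip

Indeed, let $\Gamma$ be the union of $\partial E$ and the boundaries of the
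removed discs. Since $\sum_kN_k^2r_k/s_k<\infty$, we have
$\int_\Gamma|d\zeta|/|\zeta|<\infty$. The points $z_k:=6s_k\in G$ satisfy
$|\zeta-z_k|\geq|\zeta|/7$, $\zeta\in\Gamma$. For $f\in\CO(G,E)$ apply the
Cauchy formula on the finitely connected domain $G\cap\{|z|>6s_m\}$, using the
boundary values of $f$, and let $m\too\infty$. We get
$$
c_G^\ast(z_j,z_k)\leq\frac1{2\pi}\int_\Gamma
\Big|\frac1{\zeta-z_j}-\frac1{\zeta-z_k}\Big|\,|d\zeta|.
$$
By dominated convergence, $(z_k)$ is a $c_G$-Cauchy sequence. It tends to
$0\notin G$, so $G$ is not $c$-complete.

Now let $z_0\in G$ with $2s_k\leq|z_0|\leq3s_k$, and put
$$
f(z):=r_k\sum_{a\in\Lambda_k}\frac{(z_0-a)^2}{|z_0-a|^2}\cdot\frac1{z-a},
\quad z\in G.
$$
Below $C_1,C_2,C_3$ are positive absolute constants. The point of $\Lambda_k$
nearest to $z$ contributes at most $1$ to $|f(z)|$. The sum of $1/|z-a|$ over
the remaining points is at most $C_1N_k^2/s_k$. Hence $|f|\leq1+C_1$ on $G$. On
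the other hand, $\Lambda_k$ contains all points of the lattice within distance
$s_k$ of $z_0$, so
$$
|f'(z_0)|=r_k\sum_{a\in\Lambda_k}\frac1{|z_0-a|^2}
\geq C_2r_k\frac{N_k^2}{s_k^2}\log N_k\geq\frac{C_2}{s_k}.
$$
Therefore $\gamma_G(z_0;1)\geq C_3/s_k$, and every curve in $G$ crossing the
annulus $\{2s_k\leq|z|\leq3s_k\}$ has $\gamma_G$-length at least $C_3$. Thus a
$c_G^i$-bounded set cannot accumulate at $0$.

It cannot accumulate at a point of $\Gamma$ either. There even $c_G$ tends to
infinity, as one sees from the functions $z$ and $r_k/(z-a)$. Hence
$c_G^i$-bounded sets are relatively compact, and $G$ is $c^i$-complete.
\end{Example}

\end{document}
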